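\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\bfp}{\mathbf{P}}
\newcommand{\bfs}{\mathbf{S}}
\newcommand{\bfm}{\mathbf{M}}
\newcommand{\bfl}{\mathbf{L}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\MG}{\mathcal{MG}_{\bowtie}}
\DeclareMathOperator{\QAut}{QAut}
\DeclareMathOperator{\res}{res}

\title{Quasi-automorphisms of surface cluster algebras via corners}
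\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster algebra, quasi-automorphism, shear coordinates, tagged mapping class group.}
\subjclass[2020]{13F60}

\begin{document}

\begin{abstract}
We give a short proof of Fraser's formula for the quasi-automorphism group of a cluster algebra from a marked surface. It rests on two computations in a single triangulation: an identity among the corners of triangles, and a telescoping sum along a curve. The original statement needs a correction. The formula holds in its full generality if cluster variables may be rescaled by roots of frozen variables. With integer exponents, it holds for all choices of coefficients exactly when the surface has genus zero and at most one odd boundary component. We find the group in the remaining cases by adding a mod~$2$ homology class to the computation.
\end{abstract}

\maketitle

\section*{Introduction}

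A quasi-automorphism of a cluster algebra is a symmetry that permutes the cluster variables up to monomials in the frozen variables. Fraser introduced this notion in \cite{Fraser}. His main theorem \cite[Theorem 7.5]{Fraser} concerns the cluster algebra of a marked surface, with coefficients given by a multi-lamination $\bfl$. Counting the ends of curves with signs produces a lattice $V_\bfl$, on which a tagged mapping class $g$ acts through a signed permutation matrix $\pi_g$. The theorem says that, apart from four exceptional surfaces, the quasi-automorphism group consists of those $g$ with $\pi_g(V_\bfl)=V_\bfl$. Our purpose is to give a simpler proof.

The statement cannot be proved exactly as it is printed, because it fails for the Kronecker quiver with one frozen vertex (Example~\ref{kronecker}). The argument in \cite{Fraser} finds the \emph{rational} row span of the exchange matrix, whereas the definition of quasi-homomorphism calls for the \emph{integer} row span. We treat both. Theorem~\ref{mainthm} is Fraser's formula, with the same surfaces, the same coefficients and the same lattice $V_\bfl$, for maps that may rescale cluster variables by roots of frozen monomials. Theorem~\ref{integerthm} computes the group under the original definition, and identifies the surfaces on which the printed statement is true. The main consequence drawn in \cite{Fraser}, that the group has finite index in the tagged mapping class group, is valid under either definition.

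\begin{center}
\rule{6cm}{0.4pt}
\end{center}

The only earlier proof we know is the one in \cite[Section 8]{Fraser}. It writes shear coordinates in terms of transverse measures and boundary coefficients. It then constructs independent vectors in the kernel of the exchange matrix, appeals to the corank theorem \cite[Theorem 14.3]{FST} to see that they span, and evaluates them on laminations by a case analysis in an annular neighborhood, passing to a cover if necessary. We need none of these steps. To the corner between the sides $a,b$ of a triangle with third side $c$, we attach the vector $a+b-c$. The rows of the exchange matrix are precisely the differences of adjacent corner vectors, and this identifies the row span in a few lines. A single telescoping sum then handles all curves, at punctures and at boundary components alike.

Several ingredients are borrowed. The reduction to row spans and the use of residues are Fraser's; we reprove what we need. Chang and Schiffler \cite{CS} applied the same reduction in finite and affine types. Corner vectors are, up to sign, the exponent vectors of Penner's $h$-lengths \cite{Penner}. Grading arcs by their endpoints is a familiar device, see \cite{Muller,BookerPrice}. For closed punctured surfaces, the $2$-torsion that obstructs the printed statement is already visible in the normal form of Bonahon and Liu \cite{BL}. Like Fraser, we take as input the coefficient-free theorem of Bridgeland and Smith (Proposition~\ref{BSprop}), which is what places the group inside the tagged mapping class group. Beyond that we use only the basic setup of \cite{FZ,FST,FT}.

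Section~\ref{prelimsec} recalls quasi-homomorphisms and the row span criterion. Section~\ref{surfacesec} states the results, and Section~\ref{proofsec} proves the two formulas. Appendix~\ref{appendixsec} decides when they agree.

\section{Preliminaries on quasi-homomorphisms}\label{prelimsec}

Let $\mce$ be a seed pattern of geometric type with frozen variables $q_1,\dots,q_m$. A seed $\Sigma$ has a cluster $(x_1,\dots,x_n)$, an exchange matrix $B=(b_{ij})$, and an $m\times n$ matrix $N=(n_{ij})$ of coefficient rows. We allow every ordering of the cluster. The hatted variables of $\Sigma$ are
\[
\hat y_j=\prod_i x_i^{b_{ij}}\prod_i q_i^{n_{ij}}.
\]

Throughout, $R$ is either $\bbz$ or $\bbq$. Let $\bfp_R$ be the group of monomials in the $q_i$ with exponents in $R$, and write $x\asymp x'$ if $x/x'\in\bfp_R$. Let $\mcf_{>0}$ be the semifield of subtraction-free rational expressions in a cluster with coefficients in $\bfp_R$. Substitution shows that a semifield homomorphism out of $\mcf_{>0}$ can be prescribed freely, by a group homomorphism on $\bfp_R$ and by its values on one cluster. We use bars for the data of a second pattern $\ov\mce$.

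\begin{defn}[cf.\ {\cite[Section 3]{Fraser}}]\label{qhdefn}
Let $\Psi\colon\mcf_{>0}\to\ov\mcf_{>0}$ be a semifield homomorphism with $\Psi(\bfp_R)\subset\ov\bfp_R$ and $\Psi(\bfp_\bbz)\subset\ov\bfp_\bbz$. Write $\Psi(\Sigma)\sim\ov\Sigma$ if
\begin{equation}\label{simeq}
B=\ov B,\qquad \Psi(x_j)\asymp\ov x_j,\qquad \Psi(\hat y_j)=\hat{\ov y}_j\qquad\text{for all }j.
\end{equation}
We call $\Psi$ a \emph{quasi-homomorphism over $R$} if this holds for some pair of seeds, and for all pairs obtained from it by mutating both seeds in the same directions.

Two quasi-homomorphisms are \emph{proportional} if they match up the same pairs of seeds. A quasi-homomorphism $\Psi$ from $\mce$ to itself is a \emph{quasi-automorphism} if $\Phi\circ\Psi$ is proportional to the identity for some quasi-homomorphism $\Phi$. The group of proportionality classes of quasi-automorphisms is denoted by $\QAut_0^R(\mce)$.
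\end{defn}

For $R=\bbz$ this is Fraser's group $\QAut_0(\mce)$. As in \cite{CS}, we have taken the explicit description \eqref{simeq} of his seed orbits as the definition. For $R=\bbq$, the one change is that the factors $\Psi(x_j)/\ov x_j$ may have fractional exponents. Frozen variables are still sent to ordinary Laurent monomials.

It is enough to check \eqref{simeq} for one pair of seeds. Indeed, under mutation in direction $k$, the new hatted variables are subtraction-free expressions in the old ones that depend only on $B$ \cite[Proposition 3.9]{FZ}. The exchange relation gives
\[
x_k'\asymp x_k^{-1}(1+\hat y_k)\prod_i x_i^{\max(-b_{ik},0)}.
\]
Hence \eqref{simeq} passes to the mutated pair.

Let $U_R\subset\bbz^n$ be the group of integer vectors that are $R$-linear combinations of the rows of $B$. For $R=\bbz$, the next lemma is \cite[Corollary 4.5]{Fraser}.

\begin{lem}\label{rowspanlem}
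Suppose $\Sigma$ and $\ov\Sigma$ have the same exchange matrix $B$. There is a quasi-homomorphism over $R$ with $\Psi(\Sigma)\sim\ov\Sigma$ if and only if, modulo $U_R$, each row of $\ov N$ is an integer combination of the rows of $N$.
\end{lem}

\begin{proof}
The candidates for $\Psi$ are given by
\[
\Psi(x_i)=\ov x_i\prod_k\ov q_k^{\,a_{ki}},\qquad \Psi(q_i)=\prod_k\ov q_k^{\,d_{ki}},
\]
where $A=(a_{ki})$ is any matrix over $R$ and $D=(d_{ki})$ is any matrix over $\bbz$. Comparing exponents, the conditions $\Psi(\hat y_j)=\hat{\ov y}_j$ amount to $\ov N=AB+DN$.
\end{proof}

\section{Quasi-automorphisms and tagged mapping classes}\label{surfacesec}

Let $(\bfs,\bfm)$ be a connected oriented bordered surface with marked points, as in \cite{FST}. Marked points in the interior are \emph{punctures}, and we regard them as points of $\bfs$. Marked points on the boundary are \emph{cilia}; they cut $\partial\bfs$ into \emph{boundary segments}. A \emph{lamination} is a finite collection of disjoint simple curves, each of which is closed or has ends that land on boundary segments or spiral into punctures, with the usual trivial curves excluded.

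A multi-lamination $\bfl=(L_1,\dots,L_m)$ determines a seed pattern \cite[Sections 6, 12, 13]{FT}. Whatever $\bfl$ is, the cluster variables $x_\gamma$ are in bijection with the tagged arcs, and the seeds $\Sigma(T)$ with the tagged triangulations. Mutations correspond to flips. (On a closed surface with one puncture, only plain arcs are used.) The seed $\Sigma(T)$ has the signed adjacency matrix $B(T)$ as its exchange matrix, and the shear coordinate vectors $\vec b(T,L_i)$ as its coefficient rows. We recall the formulas for these in Section~\ref{proofsec}.

A \emph{tagged mapping class} \cite{ASS} is a pair $g=(f,\psi)$, where $f$ is an orientation-preserving mapping class of $(\bfs,\bfm)$ and $\psi$ assigns a sign to each puncture. (On a closed surface with one puncture, $\psi=1$.) It acts by applying $f$, and then switching tags and reversing spirals at the punctures where $\psi=-1$. These pairs form a group $\MG(\bfs,\bfm)$. The action commutes with flips, and the definitions of $B$ and $\vec b$ give
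\begin{equation}\label{equivariance}
B(gT)=B(T),\qquad \vec b(gT,gL)=\vec b(T,L),
\end{equation}
where $gT$ is indexed by $T$ through $\gamma\mapsto g\gamma$. We say that a quasi-homomorphism \emph{realizes} $g$ if $\Psi(\Sigma(T))\sim\ov\Sigma(gT)$ for one, hence every, $T$.

Call $(\bfs,\bfm)$ \emph{exceptional} if it is a four-punctured sphere, a once-punctured square, or a once- or twice-punctured digon.

\begin{prop}[{\cite[Section 8]{BS}; see also \cite[Theorem C]{BY}}]\label{BSprop}
On a surface that is not exceptional, every bijection between two tagged triangulations that preserves the signed adjacency matrices is induced by a tagged mapping class.
\end{prop}

Thus, on such a surface, every quasi-automorphism realizes some $g$. Setting the frozen variables to $1$ shows that $x_\gamma\asymp x_{\gamma'}$ only if $\gamma=\gamma'$. So the proportionality class of the quasi-automorphism and the action of $g$ on tagged arcs determine each other. We identify tagged mapping classes that act in the same way on tagged arcs, and view $\QAut_0^R(\bfs,\bfm,\bfl)$ as a subgroup of $\MG(\bfs,\bfm)$. By Definition~\ref{qhdefn}, \emph{$g$ lies in this subgroup if and only if both $g$ and $g^{-1}$ are realized by quasi-homomorphisms over $R$ from the pattern to itself}.

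\begin{defn}\label{signdefn}
A boundary component is \emph{even} or \emph{odd} according to its number of cilia. Each puncture also counts as an even component. Let $C_1,\dots,C_r$ be the even components. Give every puncture the sign $+$, and give the cilia on each even boundary component alternating signs (black and white in \cite{Fraser}). Define a linear map
\[
\eps\colon\bbz^\bfm\to\bbz^r
\]
by sending a marked point on $C_i$ to its sign times the $i$th basis vector, and sending the cilia on odd components to $0$. Note that $\eps(u+v)=0$ when $u,v$ are the endpoints of a boundary segment.

A tagged mapping class acts on $\bbz^\bfm$ by $gv=\psi(f(v))f(v)$, where $\psi=1$ on cilia. Let $\pi_g$ be the signed permutation matrix with $\eps(gv)=\pi_g\,\eps(v)$.
\end{defn}

\begin{defn}\label{pairingdefn}
Walk along a curve toward one of its ends. Let $v$ be the puncture into which the end spirals, or either endpoint of the boundary segment on which it lands. The \emph{weight} of the end is $+v\in\bbz^\bfm$ if $v$ is on the left, and $-v$ if $v$ is on the right. The two possible weights of a boundary end have the same image under $\eps$.

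The \emph{vector of pairings} $\vec p(L)\in\bbz^r$ is the image under $\eps$ of the sum of the weights of all ends in $L$. Let $V_\bfl\subset\bbz^r$ be the integer span of $\vec p(L_1),\dots,\vec p(L_m)$.
\end{defn}

This restates the sign rule of \cite[Definition 7.4]{Fraser}. Since $f$ preserves left and right, and reversing a spiral negates its weight, we have $\vec p(gL)=\pi_g\,\vec p(L)$.

\begin{thm}\label{mainthm}
If $(\bfs,\bfm)$ is not exceptional, then for every multi-lamination $\bfl$,
\begin{equation}\label{maineq}
\QAut_0^\bbq(\bfs,\bfm,\bfl)=\{g\in\MG(\bfs,\bfm)\colon \pi_g(V_\bfl)=V_\bfl\}.
\end{equation}
\end{thm}

The statement in \cite{Fraser} has $\QAut_0^\bbz$ on the left. Here is a counterexample to that version.

\begin{example}\label{kronecker}
Take the annulus with one cilium on each boundary component. Then $r=0$, so the right side of \eqref{maineq} is the whole group. Let $T=(\gamma_1,\gamma_2)$ be a triangulation, and let $\bfl$ consist of one lamination with shear coordinates $(1,0)$. Flipping $\gamma_2$ gives the triangulation $gT=(\gamma_2',\gamma_1)$, where $g$ is a Dehn twist. The extended exchange matrices at $T$ and $gT$ are
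\[
\begin{pmatrix}0&2\\-2&0\\1&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&2\\-2&0\\0&1\end{pmatrix}.
\]
A map realizing $g$ must send $x_1$ to some $q^a\ov x_1$, and must send $\hat y_2=x_1^2$ to $\hat{\ov y}_2=q\ov x_1^2$. This forces $a=\frac12$, so $g\notin\QAut_0^\bbz$. Over $\bbq$, the twist is realized by $x_i\mapsto q^{1/2}\ov x_i$ and $q\mapsto q$.
\end{example}

To describe $\QAut_0^\bbz$, we record a homology class along with the weights.

\begin{defn}\label{Kdefn}
Let $\widehat K$ be the group of pairs $(\xi,\eta)\in\bbz^\bfm\oplus H_1(\bfs,\bfm;\bbf_2)$ such that the boundary of $\eta$ is $\xi$ mod $2$. A path $e$ between marked points $u$ and $v$ gives an element $\phi(e)=(u+v,[e])$ of $\widehat K$. Let $K$ be the quotient of $\widehat K$ by the elements $\phi(\beta)$, where $\beta$ runs over the boundary segments. Tagged mapping classes act on $K$ by $g(\xi,\eta)=(g\xi,f_*\eta)$.

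For a closed curve $\alpha$, set $\kappa(\alpha)=(0,[\alpha])\in K$. For a curve whose ends have weights $sv$ and $s'v'$, with $s,s'=\pm1$, set
\[
\kappa(\alpha)=(sv+s'v',[\ov\alpha])\in K.
\]
Here $\ov\alpha$ is obtained by sliding each boundary end along its segment to the chosen endpoint, and replacing each spiral by a path ending at its puncture. Choosing the other endpoint of a segment $\beta$ changes the pair by $\pm\phi(\beta)$, so $\kappa(\alpha)$ is well defined. Let $\kappa(L)$ be the sum of $\kappa(\alpha)$ over the curves of $L$, and let $W_\bfl\subset K$ be the subgroup generated by $\kappa(L_1),\dots,\kappa(L_m)$.
\end{defn}

As with the pairings, $\kappa(gL)=g\kappa(L)$.

\begin{thm}\label{integerthm}
If $(\bfs,\bfm)$ is not exceptional, then for every multi-lamination $\bfl$,
\begin{equation}\label{integereq}
\QAut_0^\bbz(\bfs,\bfm,\bfl)=\{g\in\MG(\bfs,\bfm)\colon g(W_\bfl)=W_\bfl\}.
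\end{equation}
This group equals the right side of \eqref{maineq} for all $\bfl$ if and only if $\bfs$ has genus zero and at most one odd boundary component.
\end{thm}

\begin{cor}
On a surface that is not exceptional, both quasi-automorphism groups have finite index in $\MG(\bfs,\bfm)$.
\end{cor}

\begin{proof}
The action of $\MG(\bfs,\bfm)$ on $\bbz^\bfm\oplus H_1(\bfs,\bfm;\bbf_2)$ factors through a finite group. Its kernel preserves both $V_\bfl$ and $W_\bfl$.
\end{proof}

\section{Proofs for Section \ref{surfacesec}}\label{proofsec}

By \eqref{equivariance}, we will only need to compute in one triangulation. Fix an ideal triangulation $T$ with no self-folded triangles \cite[Lemma 2.13]{FST}, with all tags plain. Let $E$ be the set of its \emph{edges}, that is, its arcs together with the boundary segments. We pass from $\bbz^E$ to $\bbz^T$ by setting the boundary segments to zero.

Suppose the two triangles containing an arc $\gamma$ have sides $(\gamma,a,b)$ and $(\gamma,c,d)$, in clockwise order. By definition, the row of $B(T)$ indexed by $\gamma$ is the image in $\bbz^T$ of
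\[
\rho_\gamma=a-b+c-d.
\]
Let $G=\bbz^T/U_\bbz$ be the quotient of $\bbz^E$ by the $\rho_\gamma$ and the boundary segments.

Define a linear map $\partial\colon\bbz^E\to\bbz^\bfm$ by $\partial e=u+v$, where $u,v$ are the endpoints of the edge $e$. The composite $\eps\circ\partial$ kills boundary segments, so it gives a \emph{residue} map
\[
\res\colon\bbz^T\to\bbz^r.
\]

In a triangle with sides $a,b,c$, the corner between $a$ and $b$ has the \emph{corner vector} $a+b-c\in\bbz^E$. These vectors have three properties.
\begin{enumerate}
\item[(C1)] The map $\partial$ sends each corner vector at $v$ to $2v$.
\item[(C2)] The corner vectors on the two sides of an end of an arc $\gamma$ differ by $\pm\rho_\gamma$, since $(\gamma+a-b)-(\gamma+d-c)=\rho_\gamma=(\gamma+c-d)-(\gamma+b-a)$.
\item[(C3)] In a triangle, the corner vectors at the two ends of a side $a$ add up to $2a$, since $(a+b-c)+(a+c-b)=2a$.
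\end{enumerate}
None of this requires the vertices, or the edges $a,b,c,d$, to be distinct. Going around a marked point $v$ and using (C2), we see that all corner vectors at $v$ have the same class $h_v\in G$.

\begin{lem}\label{cornerlem}
The kernel of $\res$ is $U_\bbq$.
\end{lem}

\begin{proof}
By (C1) and (C2), $\partial\rho_\gamma=0$. So $\res$ vanishes on $U_\bbq$.

Conversely, (C3) says that $2e=h_u+h_v$ in $G$ for each edge $e$ with endpoints $u,v$. Boundary segments vanish in $G$, so $h_u=-h_v$ for neighboring cilia. Hence on an even component $C_i$ each $h_v$ is the sign of $v$ times one element $t_i\in G$, and on an odd component $2h_v=0$. It follows that
\[
4z=2\sum_{i=1}^r\res(z)_i\,t_i\quad\text{in }G
\]
when $z$ is an arc, and therefore for all $z\in\bbz^T$. If $\res(z)=0$, then $4z\in U_\bbz$.
\end{proof}

Next we recall shear coordinates \cite[Section 12]{FT}, which are additive over the curves of a lamination. Orient a curve $\alpha$ and put it in minimal position with respect to $T$. The arcs of $T$ divide $\alpha$ into pieces, each cutting off a corner of a triangle. Give a piece the sign $+1$ if its corner is on the left, and $-1$ if it is on the right. A crossing of an arc $\gamma$, from a piece of sign $s$ to a piece of sign $s'$, contributes $\frac12(s'-s)\gamma$ to $\vec b(T,\alpha)$. (The opposite convention negates every $\vec b$ and affects no span.)

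\begin{lem}\label{telescopelem}
For every lamination $L$, we have $\res\vec b(T,L)=\vec p(L)$.
\end{lem}

\begin{proof}
We may assume $L$ is a single curve $\alpha$. Far enough along a spiral, all pieces cut off corners at the puncture and have the same sign. Their crossings contribute nothing, so we truncate the spiral there. Number the pieces $0,\dots,\ell$, with piece $\ell$ equal to piece $0$ if $\alpha$ is closed. Let piece $j$ have sign $s_j$ and cut off a corner at $v_j$, and let $e_j$ be the arc crossed between pieces $j-1$ and $j$.

If $s_{j-1}=s_j$, then $v_{j-1}$ and $v_j$ are at the same end of $e_j$. Otherwise they are at opposite ends. In both cases,
\[
\tfrac12(s_j-s_{j-1})\,\partial e_j=s_jv_j-s_{j-1}v_{j-1}.
\]
Summing over $j$ gives
\begin{equation}\label{telescopeeq}
\partial\,\vec b(T,\alpha)=s_\ell v_\ell-s_0v_0.
\end{equation}
If $\alpha$ is closed, this is zero. Otherwise $s_\ell v_\ell$ and $-s_0v_0$ are weights of the two ends; the minus sign appears because walking toward the initial end exchanges left and right. Now apply $\eps$.
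\end{proof}

\begin{prop}\label{keyprop}
Let $\bfl$ and $\bfl'$ be multi-laminations. A tagged mapping class $g$ is realized by a quasi-homomorphism over $\bbq$ from the pattern of $\bfl$ to the pattern of $\bfl'$ if and only if $V_{\bfl'}\subset\pi_g(V_\bfl)$.
\end{prop}

\begin{proof}
By \eqref{equivariance}, the target seed at $gT$ has exchange matrix $B(T)$ and coefficient rows $\vec b(T,g^{-1}L')$ for $L'\in\bfl'$. Lemma~\ref{rowspanlem} asks that, modulo $U_\bbq$, each of these rows be an integer combination of the $\vec b(T,L)$ for $L\in\bfl$. By Lemmas~\ref{cornerlem} and~\ref{telescopelem}, this means that $\pi_g^{-1}\vec p(L')=\vec p(g^{-1}L')$ lies in $V_\bfl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $\bfl'=\bfl$ and apply Proposition~\ref{keyprop} to $g$ and to $g^{-1}$. Both are realized if and only if $\pi_g(V_\bfl)=V_\bfl$.
\end{proof}

\begin{rmk}
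The proof of Lemma~\ref{cornerlem} shows that fourth roots of frozen variables are enough. One may instead drop the condition $\Psi(\bfp_\bbz)\subset\ov\bfp_\bbz$, as in \cite[Remark 4.8]{Fraser}. Then the matrix $D$ in Lemma~\ref{rowspanlem} is rational, and the same proof gives \eqref{maineq} with $V_\bfl$ replaced by its rational span.
\end{rmk}

The same corners and pieces settle the case $R=\bbz$. Extend $\phi$ linearly to a map $\bbz^E\to\widehat K$. Its first coordinate is $\partial$. Since $T$ gives a cell structure on $\bfs$ with vertex set $\bfm$, the group $H_1(\bfs,\bfm;\bbf_2)$ is the quotient of $\bbf_2^E$ by the boundaries of the triangles.

\begin{lem}\label{integerlem}
The map $\phi$ induces an isomorphism $G\to K$, which sends $\vec b(T,L)$ to $\kappa(L)$.
\end{lem}

\begin{proof}
Modulo $2$, a corner vector is the boundary of its triangle. So by (C1), $\phi$ sends each corner vector at $v$ to $(2v,0)$. By (C2) it kills the $\rho_\gamma$, and it induces a map $G\to K$. Given $(\xi,\eta)\in\widehat K$, subtract the image of a sum of edges representing $\eta$. What remains has the form $(2\xi',0)$, and is the image of a combination of corner vectors. Thus the map is surjective.

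Suppose $z\in\bbz^E$ maps to zero in $K$. After changing $z$ by boundary segments, we have $\phi(z)=0$. Then $z$ is a sum of boundaries of triangles modulo $2$, so it is a sum of corner vectors plus an element of $2\bbz^E$. By (C3), $z$ is an integer combination of corner vectors. Let $n_v$ be the sum of the coefficients of the corners at $v$. Then $0=\partial z=\sum 2n_vv$, so every $n_v$ is zero. Hence $z=\sum n_vh_v=0$ in $G$, and the map is injective.

Finally, take a curve $\alpha$, with notation as in Lemma~\ref{telescopelem}. By \eqref{telescopeeq}, the first coordinate of $\phi(\vec b(T,\alpha))$ is that of $\kappa(\alpha)$. Now shrink each piece into the vertex of its corner. This deforms $\ov\alpha$ (or $\alpha$, if it is closed) to the edge path that runs along those $e_j$ with $s_{j-1}\ne s_j$. Modulo $2$, that path is $\vec b(T,\alpha)$. So the second coordinates also agree.
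\end{proof}

\begin{proof}[Proof of \eqref{integereq}]
Repeat the proof of Proposition~\ref{keyprop} with $U_\bbz$ in place of $U_\bbq$, using Lemma~\ref{integerlem} in place of Lemmas~\ref{cornerlem} and~\ref{telescopelem}. It shows that $g$ is realized over $\bbz$ if and only if $W_{\bfl'}\subset g(W_\bfl)$. Take $\bfl'=\bfl$ and apply this to $g$ and $g^{-1}$.
\end{proof}

\appendix
\section{When the pairings suffice}\label{appendixsec}

We prove the last assertion of Theorem~\ref{integerthm}.

\subsection*{Genus zero, at most one odd component}
The map $K\to\bbz^r$ given by $(\xi,\eta)\mapsto\eps(\xi)$ intertwines $g$ with $\pi_g$ and sends $W_\bfl$ onto $V_\bfl$. It is therefore enough to show that it is injective. Taking the alternating sum of the $\phi(\beta)$ around a boundary component $C$, starting from a cilium $u$, gives the following relations in $K$:
\begin{equation}\label{circleeq}
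(0,[C])=0\quad\text{if $C$ is even},\qquad (2u,[C])=0\quad\text{if $C$ is odd}.
\end{equation}

Suppose $\eps(\xi)=0$. Subtracting multiples of the $\phi(\beta)$, we may assume that $\xi$ involves at most one cilium on each boundary component. Then $\xi$ vanishes on all even components. The sum of its coefficients is even, because $\xi$ mod $2$ is a boundary. So $\xi$ is zero or an even multiple of a cilium on the odd component, and by \eqref{circleeq} we may assume $\xi=0$. Now $\eta$ lies in $H_1(\bfs;\bbf_2)$. In genus zero this group is generated by the boundary circles, and any one of them can be omitted. Hence $\eta$ is a sum of even boundary circles, and $(0,\eta)=0$ by \eqref{circleeq}.

\medskip
In each of the remaining cases, we find a curve $\alpha$, a Dehn twist $g$, and a homomorphism on $K$ that kills $\kappa(\alpha)$ but not $g\kappa(\alpha)$. For $\bfl=(\alpha)$ this gives $g(W_\bfl)\ne W_\bfl$, although $\pi_g$ is the identity. We write $\alpha\cdot\eta$ for the mod $2$ intersection number.

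\subsection*{Positive genus}
Choose simple closed curves $\alpha$ and $\delta$ in the interior that avoid $\bfm$ and cross exactly once. Let $g$ be the twist about $\delta$. The homomorphism $K\to\bbf_2$ given by $(\xi,\eta)\mapsto\alpha\cdot\eta$ is $0$ on $\kappa(\alpha)$, and is $1$ on $g\kappa(\alpha)=(0,[\alpha]+[\delta])$.

\subsection*{At least two odd components}
Let $\alpha$ be a simple curve joining segments $\beta$ and $\beta'$ on distinct odd components $C$ and $C'$. Let $g$ be the twist about a curve parallel to $C$. Since $C$ is odd, we can label its cilia by $\pm1$ so that both ends of $\beta$ have the label $+1$ and the ends of every other segment have opposite labels. Do the same for $C'$ and $\beta'$. Label all other marked points by $0$, and extend linearly to $\tau\colon\bbz^\bfm\to\bbz$. The homomorphism
\[
\lambda(\xi,\eta)=\tau(\xi)+2(\alpha\cdot\eta)\in\bbz/4\bbz
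\]
takes the value $2+2=0$ on $\phi(\beta)$ and $\phi(\beta')$, and vanishes on the other boundary segments. So it is defined on $K$.

Slide both ends of $\alpha$ to the same side of $\alpha$, reaching cilia $u$ and $u'$. Then $\ov\alpha$ can be drawn disjoint from $\alpha$, and the two weights add up to $\pm(u-u')$. Hence $\lambda(\kappa(\alpha))=0$. On the other hand, $g\kappa(\alpha)=\kappa(\alpha)+(0,[C])$ and $\alpha\cdot[C]=1$, so $\lambda(g\kappa(\alpha))=2$. This completes the proof of Theorem~\ref{integerthm}. \qed

\end{document}
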